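\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Pw}{P^{\omega}}
\newcommand{\Ew}{E^{\omega}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf An explosion test for branching random walk\\[1mm]
with random offspring laws and arbitrary jumps}\\[6mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
We determine when a branching random walk in a static i.i.d.\ environment on $\Z^d$ produces infinitely many particles in finite time. Each site has its own branching rate and offspring law, which may have infinite mean and may allow deaths. The jump distribution is arbitrary: we assume no symmetry, irreducibility or moments. We show that explosion is equivalent to the convergence of one deterministic series, which extends the Harris--Dynkin test for a single site. The only hypothesis is a logarithmic moment for the death rate, and for simple random walk in dimension at least two even this is not needed.
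\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

We study particles that perform independent continuous-time random walks on $\Z^d$, and that reproduce and die at rates attached to the site they occupy. The rates are sampled independently at each site and do not change with time. The version with simple random walk, binary splitting and killing goes back to G\"artner and Molchanov~\cite{GM90}. Its expected particle numbers solve the \emph{parabolic Anderson model} (PAM), for which we refer to~\cite{K16}.

When the rates are unbounded, the first thing to ask is whether the population stays finite. For the \emph{expected} population this was answered in~\cite{GM90}: with binary splitting at rates $\xi(z)$, the expectation given the environment is finite exactly when $\xi(0)/\log(2+\xi(0))$ has a finite $d$th moment. However, the expectation is a poor guide to the particle system when the rates have heavy tails. Ortgiese and Roberts~\cite{OR16} showed this for Pareto rates of index $\alpha>d$: the expectation profits from distant peaks that the particles have not yet reached.

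For the population itself, the classical result concerns a single site. A supercritical Markov branching process with offspring generating function $f$ explodes if and only if $\int^{1}ds/(s-f(s))$ converges at $1$. This is the Harris--Dynkin test~\cite[Chapter V]{H63}. The corresponding problem for spatial branching processes was taken up by Savits~\cite{S69} and by Ikeda and Watanabe~\cite{IW70}. For binary splitting at rate $|x|^{\beta}$, the threshold is $\beta=2$ for Brownian motion~\cite[Section 5.14]{IM65} and $\beta=1$ for simple random walk on $\Z$, by Bocharov and Harris~\cite{BH14}. In both cases finiteness is proved by a first moment bound. Explosion caused by offspring laws of infinite mean has been studied in settings without a random spatial environment; see~\cite{ADGO13,Ko16} and, for finitely many types, \cite{CL26}.

In a random environment the two causes of explosion act together. A larger population reaches better sites, and it also samples further into the tail of the offspring law at each of them. We know of no published necessary and sufficient condition for explosion in this model. Our main result gives one, for every jump distribution.

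\subsection{Main result}

Let $p$ be any probability measure on $\Z^d\setminus\{0\}$. Under $P_x$, let $X$ be the random walk started from $x$ that jumps at rate $1$ with increments of law $p$, and write $\mu(z)=P_0(X(1)=z)$.

An environment $\omega$ assigns to each $z\in\Z^d$ a sequence $\omega(z)=(r_k(z))_{k\ge0}$ of non-negative rates with $r(z)=\sum_k r_k(z)<\infty$. These sequences are i.i.d.\ under a measure $\bP$, with expectation $\bE$. Given $\omega$, particles move independently like $X$, and a particle at $z$ is replaced by $k$ particles at $z$ at rate $r_k(z)$. Thus $r_0(z)$ is the death rate. We write $\Pw_x$ for the law of the system started from one particle at $x$.

The \emph{explosion time} $\zeta$ is the limit of the times of the successive jumps and replacements, with $\zeta=\infty$ if there are only finitely many. A bounded population visits finitely many sites in finite time. So, almost surely, $\zeta<\infty$ precisely when the population is unbounded on a bounded time interval.

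The branching mechanism at $z$, and its slope at level $j\ge1$, are
\[
\psi_z(u)=\sum_{k\ge0}r_k(z)\big(1-u-(1-u)^k\big),\quad u\in[0,1],
\qquad\qquad \xi_j(z)=e^{j}\psi_z(e^{-j}).
\]
We think of $\xi_j(z)$ as the rate at which a population of size $e^j$ grows at $z$. Without deaths, it lies within constant factors of $\sum_{k\ge2}r_k(z)\min\{k-1,e^j\}$. Next let
\[
V(j)=\sum_{z\in\Z^d}\min\{1,e^j\mu(z)\}.
\]
Up to constant factors, this is the expected number of distinct sites occupied at time $1$ by $e^j$ independent walkers. Finally, the best growth rate that one typically finds among that many sites is
\begin{equation}\label{vdef}
v_j=\inf\Big\{v\ge1:\ \bP(\xi_j(0)>v)\le\frac{1}{2V(j)}\Big\}.
\end{equation}

For one direction of the theorem we need killing not to block the motion. Either of the following is enough:
\begin{itemize}
\item[(A1)] $\bE[\log(2+r_0(0))]<\infty$;
\item[(A2)] $d\ge2$, and $p$ has finite support which contains every nearest neighbour of the origin.
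\end{itemize}

\begin{thm}\label{main}
\begin{enumerate}[(i)]
\item If $\sum_{j\ge1}1/v_j=\infty$, then $\Pw_0(\zeta<\infty)=0$ for $\bP$-almost every $\omega$.
\item Suppose that $\sum_{j\ge1}1/v_j<\infty$ and that (A1) or (A2) holds. Then for $\bP$-almost every $\omega$ we have $\Pw_0(\zeta\le t)>0$ for all $t>0$. If there are no deaths, then also $\Pw_0(\zeta<\infty)=1$.
\end{enumerate}
\end{thm}

In a constant environment $v_j=\max\{1,\xi_j\}$, and we recover the Harris--Dynkin test. We say that the system \emph{explodes} if $\Pw_0(\zeta<\infty)>0$ almost surely. Here are four cases in which the series is easy to evaluate.

\begin{cor}\label{examples}
Let $\xi(z)\ge0$ be i.i.d.\ with tail $\pi(v)=\bP(\xi(0)>v)$. The integrals below are read as infinite if $\xi(0)$ is bounded.
\begin{enumerate}[(a)]
\item Let particles split in two at rate $\xi(z)$, and let $p$ have finite support spanning $\R^d$. The system explodes if and only if
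\[\int_1^\infty\frac{\log(1/\pi(v))}{v^2\,\pi(v)^{1/d}}\,dv<\infty.\]
\item Let particles split in two at rate $\xi(z)$, and suppose that $p(ka)\ge ck^{-s}$ for some $a\ne0$, some $c,s>0$ and all $k\ge1$. The system explodes if and only if
\[\int_1^\infty\frac{\log(1/\pi(v))}{v^2}\,dv<\infty.\]
\item Let $p$ be as in (a), let $\pi(v)=v^{-\alpha}$ for $v\ge1$, and let $r_k(z)=\xi(z)q_k$. Here $q$ is a law on $\{2,3,\dots\}$ with $\sum_{k>n}q_k\asymp n^{-1}(\log n)^{\beta-1}$ for some $\beta\in(0,1]$. The system explodes if and only if $\beta+d/\alpha>1$.
\item Let $X$ be simple random walk with $d\ge2$, let $\pi(v)=v^{-\alpha}$ for $v\ge1$, and let $b>0$. Suppose that particles die at rate $\exp(\xi(z)^b)$ and split in two at rate $\xi(z)+\exp(\xi(z)^b)$. The system explodes if and only if $\alpha<d$ and $b<1$.
\end{enumerate}
\end{cor}

If $\alpha\ge d$ in (c), then neither the rates nor the offspring law would cause explosion alone, but together they can.

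\begin{remark}\emph{What the first moment misses}.
Take simple random walk in (a), with $\pi(v)=v^{-d}(\log v)^s$ for large $v$. The expected population is finite if and only if $s<d-1$, whereas the population is finite if and only if $s\le2d$. In (d), the potential of the associated PAM is $\xi$ for every $b$. Explosion therefore cannot be read off from the potential at all.
\end{remark}

\begin{remark}\emph{Very heavy killing}.
If both (A1) and (A2) fail, then part (i) still applies, but we make no claim when the series converges. On $\Z$, for example, a nearest neighbour walk cannot go around sites with huge death rates, and we expect the test to change.
\end{remark}

\subsection{The Fisher--KPP equation}

Let $N(t)$ be the number of particles at time $t<\zeta$, and for $\eps\in[0,1)$ put
\[u^\eps(t,x)=1-\Ew_x\big[(1-\eps)^{N(t)};\,t<\zeta\big].\]
As $\eps\downarrow0$, this decreases to $u^0(t,x)=\Pw_x(\zeta\le t)$. Write $\Delta g(x)=\sum_yp(y-x)g(y)-g(x)$. By a \emph{solution} we mean a function $u:[0,\infty)\times\Z^d\to[0,1]$, continuously differentiable in $t$, such that
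\begin{equation}\label{kpp}
\partial_tu(t,x)=\Delta u(t,x)+\psi_x(u(t,x)).
\end{equation}
The use of this equation to study explosion is classical~\cite{S69,IW70}. We need only the following fact.

\begin{lem}
For each $\eps\in[0,1)$, the function $u^\eps$ is a solution with $u^\eps(0,\cdot)=\eps$.
\end{lem}

\begin{proof}
Let $f=1-u^\eps$. Decomposing at the first jump or replacement gives
\[
f(t,x)=(1-\eps)e^{-(1+r(x))t}+\int_0^te^{-(1+r(x))(t-s)}\Big(\sum_yp(y-x)f(s,y)+\sum_kr_k(x)f(s,x)^k\Big)ds.
\]
Hence $f$ is continuous in $t$, and by dominated convergence so is the integrand. Differentiating gives~\eqref{kpp}.
\end{proof}

\subsection{Idea of the proof and layout of the article}

The heuristic is short. A population of size $e^j$ can occupy about $V(j)$ sites, the best of which lets it grow at rate about $v_j$. So it should take time about $1/v_j$ to reach size $e^{j+1}$. The picture of a population that builds up at one peak until it can afford the journey to a better one is that of the lilypad model of~\cite{OR16}.

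In Section~\ref{secupper} we show that the system cannot do better. Expected particle numbers may be infinite, so we work with~\eqref{kpp} and truncate twice at level $j$. We stop the walk at sites where $\xi_j>v_j$, and we ignore values of $u$ below $e^{-j}$. Each truncation costs only $O(e^{-j})$, and what remains is a linear inequality. We then let $j$ vary with time. This is in the spirit of Osgood's uniqueness criterion and of Yudovich's argument for the Euler equations~\cite{Y63}.

The converse is harder, because the walk may be unable to retrace its steps. It is then not enough to know that good sites can be reached from the origin. We must reach each good site from the previous one, and the environment seen from there is biased by the search that found it. Moreover, if $p$ is very spread out, every individual good site may be too expensive although the set of all of them is cheap. We therefore use a \emph{random} sequence of good sites, which we call a route. Section~\ref{secroute} shows that a route of small expected cost forces explosion. Section~\ref{secfind} builds one, using disjoint sets of targets for different levels, so that failures at one level do no harm at the next. We put the pieces together in Section~\ref{secproof}.

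\subsection{Some notation}

Each $\psi_z$ is concave, with $\psi_z(0)=0$ and $\psi_z(u)\ge-r_0(z)u$. So $\xi_j(z)$ is non-decreasing in $j$, its negative part satisfies $\xi_j^-(z)\le r_0(z)$, and
\begin{equation}\label{concave}
\psi_z(u)\ge\xi_j(z)u\quad\text{for }u\le e^{-j},\qquad\quad
\psi_z(u)\le\xi_j(z)u\quad\text{for }u\ge e^{-j}.
\end{equation}
We have $1\le V(j)\le e^j$. The numbers $v_j$ are finite and non-decreasing, and
\begin{equation}\label{quant}
\bP(\xi_j(0)>v_j)\le\frac1{2V(j)},\qquad\quad
\bP(\xi_j(0)\ge v_j)\ge\frac1{2V(j)}\quad\text{if }v_j>1.
\end{equation}

A site $z$ is \emph{accessible} if $\mu(z)>0$. A \emph{path} is a finite sequence $\gamma=(\gamma_0,\dots,\gamma_K)$ of sites. We write $|\gamma|=K$ for its length, $\gamma_*=\gamma_K$ for its endpoint, and $p(\gamma)=\prod_{i<K}p(\gamma_{i+1}-\gamma_i)$. We also regard $P_x$ as the law of the sequence of sites visited by $X$ during $[0,1]$. A path $\gamma$ starting from $x$ then has probability $e^{-1}p(\gamma)/|\gamma|!$. Its \emph{cost} at level $j$ is
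\[c_j(\gamma)=\sum_{i<|\gamma|}\log\Big(ej\big(2+\xi_j^-(\gamma_i)\big)\Big)\ge0.\]
Levels are always positive integers. The symbol $\asymp$ means that the ratio of the two sides is bounded away from $0$ and $\infty$.

\section{Slow growth does not lead to explosion}\label{secupper}

In this section the environment is fixed. Let
\[\cJ=\big\{j\ge1:\ P_0\big(\xi_j(X(1))>v_j\big)\le e^{-j}\big\}\]
be the set of levels at which fast sites are hard to reach. We prove the following.

\begin{prop}\label{upper}
If $\sum_{j\in\cJ}1/v_j=\infty$, then $\Pw_0(\zeta<\infty)=0$.
\end{prop}

The proof rests on one estimate, which says that an average of $u$ grows at rate at most $v_j$ while it is of order $e^{-j}$.

\begin{lem}\label{gronwall}
Let $u$ be a solution and set $m(t)=E_0[u(t,X(1-t))]$. For $j\in\cJ$ and $0\le s\le t\le1$,
\[m(t)\le e^{v_j(t-s)}\big(m(s)+(1+e)e^{-j}\big).\]
\end{lem}

We deduce the proposition before proving the lemma.

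\begin{proof}[Proof of Proposition~\ref{upper}]
Let $u$ be a solution that vanishes at all accessible sites at time $0$, so that $m(0)=0$. Since $(2+e)e^{1/3}\le e^2$, Lemma~\ref{gronwall} shows that for $j\in\cJ$,
\begin{equation}\label{iterate}
m(s)\le e^{-j}\quad\Longrightarrow\quad m(t)\le e^{-(j-2)}\ \text{ for }s\le t\le\min\Big\{s+\frac1{3v_j},\,1\Big\}.
\end{equation}
The series diverges along either the even or the odd elements of $\cJ$. So for any $J$ we can find $j_1>\dots>j_k\ge J$ in $\cJ$, with gaps of at least $2$, such that $\sum_i1/(3v_{j_i})\ge1$. Applying~\eqref{iterate} with $j_1,\dots,j_k$ in turn gives $m\le e^{2-J}$ on $[0,1]$.

As $J$ was arbitrary, $m$ vanishes. Hence $u(t,x)=0$ for all accessible $x$ and $t<1$, and by continuity for $t=1$. We can now repeat the argument with $u(1+\cdot,\cdot)$, and so on. Taking $u=u^0$ gives $\Pw_0(\zeta\le t)=0$ for all $t$.
\end{proof}

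\begin{proof}[Proof of Lemma~\ref{gronwall}]
Let $A=\{z:\xi_j(z)>v_j\}$ and $g=\max\{u,e^{-j}\}$. The function $g$ is locally Lipschitz in $t$. We claim that for $x\notin A$ and almost every $t$,
\[\partial_tg(t,x)\le\Delta g(t,x)+v_jg(t,x).\]
Where $u(t,x)>e^{-j}$, this follows from~\eqref{kpp}, \eqref{concave} and $\Delta u(t,x)\le\Delta g(t,x)$. Elsewhere $g$ takes its minimal value, so $\partial_tg=0$ whenever the derivative exists, and $\Delta g\ge0$. Integrating, we get for $x\notin A$
\[
g(t,x)\le e^{(v_j-1)(t-s)}g(s,x)+\int_0^{t-s}e^{(v_j-1)h}\sum_yp(y-x)g(t-h,y)\,dh.
\]
We iterate this inequality, using the bound $g\le1$ as soon as we meet a site of $A$. The remainder after $k$ iterations is at most $e^{v_j}$ times the probability that $X$ jumps at least $k$ times in $[0,1]$, which tends to $0$. If $H$ is the first time that $X$ is in $A$, we obtain for every $x$
\[u(t,x)\le e^{v_j(t-s)}\Big(E_x[u(s,X(t-s))]+e^{-j}+P_x(H\le t-s)\Big).\]
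Now average $x$ over the law of $X(1-t)$ under $P_0$. The first term in the bracket becomes $m(s)$, and the last is at most $P_0(H\le1)$. After time $H$ the walk stays put for a unit of time with probability $e^{-1}$. Thus $P_0(H\le1)\le eP_0(X(1)\in A)\le e^{1-j}$, since $j\in\cJ$.
\end{proof}

\section{A cheap route forces explosion}\label{secroute}

The environment is again fixed. Let $j_1<j_2<\dots$ be levels with $j_n\ge2^n$, and let $\lambda_n\ge2$ be real numbers. A \emph{route} consists of random accessible sites $x_1,x_2,\dots$ and random paths $\gamma^2,\gamma^3,\dots$, defined under some probability measure $Q$, such that:
\begin{itemize}
\item $\xi_{j_n}(x_n)\ge\lambda_n$ for all $n\ge1$, and $\gamma^n$ leads from $x_{n-1}$ to $x_n$ for all $n\ge2$;
\item given $x_{n-1}=x$, the law of $\gamma^n$ is $P_x(\,\cdot\mid\Gamma_n(x))$, for some set of paths $\Gamma_n(x)$ of positive probability.
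\end{itemize}
We set $L_n=-\log P_{x_{n-1}}(\Gamma_n(x_{n-1}))$ and write $Q[\,\cdot\,]$ for expectation. The route is \emph{cheap} if
\begin{equation}\label{cheap}
\sum_{n\ge2}\frac{j_n+Q[L_n+c_{j_n}(\gamma^n)]}{\lambda_{n-1}}<\infty.
\end{equation}

\begin{prop}\label{routeprop}
If there is a cheap route, then $\Pw_0(\zeta\le t)>0$ for every $t>0$.
\end{prop}

We build up to this through three lemmas, in each of which $u$ is an arbitrary solution. The first describes growth at a single site.

\begin{lem}\label{grow}
If $\xi_j(x)\ge\lambda\ge2$, then $u(t+s,x)\ge\min\{e^{-j},e^{\lambda s/2}u(t,x)\}$ for all $s,t\ge0$.
\end{lem}

\begin{proof}
We have $\Delta u\ge-u$. So by~\eqref{concave}, $\partial_tu(\cdot,x)\ge(\lambda-1)u(\cdot,x)\ge\frac\lambda2u(\cdot,x)$ whenever $u(\cdot,x)\le e^{-j}$. Thus $u(\cdot,x)$ grows at rate at least $\lambda/2$ while it is below $e^{-j}$, and it cannot cross that value downwards.
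\end{proof}

The second lemma explains the definition of $c_j$. It is the price of following a path in time $1/j$ instead of time $1$, while avoiding death.

\begin{lem}\label{move}
For all $j\ge1$, $t\ge0$ and $x\in\Z^d$,
\[u(t+1/j,x)\ge E_x\Big[e^{-c_j(\gamma)}\min\{u(t,\gamma_*),e^{-j}\};\ \xi_j(\gamma_*)\ge0\Big].\]
\end{lem}

\begin{proof}
Let $\delta=1/j$ and $g=\min\{u,e^{-j}\}$. Then $\partial_tg\ge\Delta g-\xi_j^-g$ at almost every time. Where $u<e^{-j}$ this follows from~\eqref{kpp} and~\eqref{concave}. Elsewhere $g$ takes its maximal value, so $\partial_tg=0$ and $\Delta g\le0$. Hence
\[
g(t+\delta,x)\ge e^{-(1+\xi_j^-(x))\delta}g(t,x)+\int_0^\delta e^{-(1+\xi_j^-(x))h}\sum_yp(y-x)g(t+\delta-h,y)\,dh,
\]
and the same holds with any smaller value in place of $\delta$. Iterating and discarding the non-negative remainder gives
\[g(t+\delta,x)\ge E_x\Big[e^{-\int_0^\delta\xi_j^-(X(h))\,dh}\,g(t,X(\delta))\Big].\]

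Fix a path $\gamma$ from $x$ of length $K\ge1$ with $\xi_j(\gamma_*)\ge0$. Consider the event that $X$ follows $\gamma$, that each of its first $K$ holding times is at most $\delta/K$, and that it makes no further jump by time $\delta$. We use $\int_0^he^{-as}ds\ge(1/h+a)^{-1}$ and $K!\ge(K/e)^K$. The contribution of this event to the last expectation is at least $g(t,\gamma_*)$ times
\[
e^{-1}p(\gamma)\prod_{i<K}\frac{1}{Kj+1+\xi_j^-(\gamma_i)}
\ \ge\ \frac{e^{-1}p(\gamma)}{K^K}\prod_{i<K}\frac1{j(2+\xi_j^-(\gamma_i))}
\ \ge\ \frac{e^{-1}p(\gamma)}{K!}\,e^{-c_j(\gamma)}.
\]
The final bound also holds for $K=0$, since $e^{-\delta}\ge e^{-1}$. The events for different paths are disjoint, so we may sum over $\gamma$.
\end{proof}

The third lemma combines the first two to handle one stage of a route. Let
\[\tau_j(x)=\inf\{t\ge0:u(t,x)\ge e^{-j}\}.\]

\begin{lem}\label{step}
Let $i,j$ be levels and suppose that $\xi_i(x)\ge\lambda\ge2$. Let $\Gamma$ be a set of paths from $x$ such that $P_x(\Gamma)=e^{-L}>0$ and $\xi_j(\gamma_*)\ge2$ for all $\gamma\in\Gamma$. Then for any $\eta\in(0,1)$,
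\[
\tau_i(x)\le\frac{1}{1-\eta}\,E_x\Big[\tau_j(\gamma_*)+\frac{4c_j(\gamma)}\lambda\,\Big|\,\Gamma\Big]+\frac1j+\frac2\lambda\Big(j+L+\log\frac1\eta+2\Big).
\]
\end{lem}

\begin{proof}
Let $Z=\tau_j(\gamma_*)+4c_j(\gamma)/\lambda$ and $T=E_x[Z\mid\Gamma]/(1-\eta)$. We may assume that $T<\infty$. By Markov's inequality $P_x(Z\le T\mid\Gamma)\ge\eta$. So there is an integer $l\ge1$ for which
\[\Gamma'=\{\gamma\in\Gamma:\ Z\le T,\ l-1\le c_j(\gamma)<l\}\]
satisfies $P_x(\Gamma')\ge\eta2^{-l}e^{-L}$.

Put $t=T-4(l-1)/\lambda$. For $\gamma\in\Gamma'$ we have $0\le\tau_j(\gamma_*)\le t$, and therefore $u(t,\gamma_*)\ge e^{-j}$ by Lemma~\ref{grow}. Lemma~\ref{move} now gives $u(t+1/j,x)\ge\eta e^{-j-L-2l}$. Applying Lemma~\ref{grow} at $x$, we find
\[\tau_i(x)\le t+\frac1j+\frac2\lambda\Big(j+L+2l+\log\frac1\eta\Big).\]
When we substitute the value of $t$, the terms in $l$ cancel and we obtain the stated bound.
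\end{proof}

\begin{proof}[Proof of Proposition~\ref{routeprop}]
Let $b_n$ be the $n$th term of~\eqref{cheap} plus $2^{-n}$, so that $\sum_nb_n<\infty$. For $k\ge2$, let $\tau^k_j$ denote $\tau_j$ for the solution $u^\eps$ with $\eps=e^{-j_k}$, and set $T^k_n=Q[\tau^k_{j_n}(x_n)]$. Then $T^k_k=0$.

For $2\le n\le k$, apply Lemma~\ref{step} at $x=x_{n-1}$, with $i=j_{n-1}$, $j=j_n$, $\lambda=\lambda_{n-1}$, $\Gamma=\Gamma_n(x)$ and $\eta=2^{-n}$. (Paths of probability zero may be removed from $\Gamma$.) Since $\log(1/\eta)+2\le2^n\le j_n$, taking expectations gives
\[T^k_{n-1}\le\frac{T^k_n+4b_n}{1-2^{-n}}.\]
As $\prod_{n\ge2}(1-2^{-n})\ge1/2$, it follows that $T_n^k\le8\sum_{m>n}b_m$ for all $k>n$.

The times $\tau^k_{j_n}(x_n)$ increase with $k$ to a limit $\sigma_n$, and $Q[\sigma_n]\le8\sum_{m>n}b_m$ by monotone convergence. By Lemma~\ref{grow} we have $u^\eps(\sigma_n,x_n)\ge e^{-j_n}$ for each $\eps=e^{-j_k}$. Letting $k\to\infty$ gives $u^0(\sigma_n,x_n)\ge e^{-j_n}$.

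Since $x_n$ is accessible, the initial particle has positive probability of getting there, without being replaced, in any prescribed positive time. So $t_*=\inf\{t:\Pw_0(\zeta\le t)>0\}$ satisfies $t_*\le\sigma_n$, $Q$-almost surely. Hence $t_*\le8\sum_{m>n}b_m$ for every $n$, and $t_*=0$.
\end{proof}

\section{Cheap routes exist when the series converges}\label{secfind}

We now use the randomness of the environment. Our goal is the following.

\begin{prop}\label{find}
Suppose that $\sum_j1/v_j<\infty$ and that (A1) or (A2) holds. Then $\bP$-almost every environment has a cheap route.
\end{prop}

We need two facts about $V$. The first says that, for every walk, multiplying the level by a fixed constant quadruples the number of sites within reach. The value of the constant plays no role.

\begin{lem}\label{double}
Let $M=2000$. For every $p$ and every $j\ge1$, we have $V(Mj)\ge4V(j)$.
\end{lem}

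\begin{lem}\label{finiterange}
If $p$ has finite support spanning $\R^d$, then $V(j)\asymp(j/\log j)^d$ for $j\ge2$.
\end{lem}

We postpone their proofs to the end of the section. Since $v_j\to\infty$, we can fix $J\ge3$ with $v_J\ge2$. Set
\[j_n=M^nJ,\qquad\lambda_n=v_{j_n},\qquad V_n=V(j_n).\]
By monotonicity $j_n/\lambda_n\le2\sum_{j_{n-1}<j\le j_n}1/v_j$, and therefore
\begin{equation}\label{condense}
\sum_{n\ge2}\frac{j_n}{\lambda_{n-1}}<\infty.
\end{equation}
It is thus enough to find a route for which $L_n+c_{j_n}(\gamma^n)$ is $O(j_n)$ on average.

\begin{proof}[Proof of Proposition~\ref{find} under (A1)]
We enlarge the probability space as needed, and keep the notation $\bP$ and $\bE$.

\emph{Step 1: disjoint targets.} Attach an independent uniform variable to each site. By~\eqref{quant}, we can use these variables to thin the set $\{z:\xi_{j_n}(z)\ge\lambda_n\}$ to a set $B_n$ that contains each site with probability exactly $1/(2V_n)$. Let
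\[A_n=B_n\setminus\bigcup_{m>n}B_m,\qquad n\ge1.\]
These sets are disjoint, and which of them contains $z$ depends only on the variables at $z$. By Lemma~\ref{double} we have $V_{n+1}\ge4V_n$ and $V_n\ge4^n$. Hence
\begin{equation}\label{marks}
\bP(z\in A_n)\ge\frac1{3V_n},\qquad\quad\bP\Big(z\in\bigcup_{n\ge1}A_n\Big)\le\frac16.
\end{equation}

\emph{Step 2: the route.} For each $n\ge1$ take an infinite sequence of trial paths with law $P_0$, independent of each other and of everything else. Set $x_0=0$. At stage $n$, translate the trial paths to start from $x_{n-1}$. Let $I_n$ be the index of the first one that ends in $A_n$, let $\gamma^n$ be that path, and let $x_n$ be its endpoint.

The support of $\mu$ is infinite, so almost surely $\mu(A_n-x)>0$ for all $n$ and $x$, and every $I_n$ is finite. Let $Q$ be the conditional law given $\omega$ and the uniform variables. Under $Q$ we have a route, in which $\Gamma_n(x)$ is the set of paths from $x$ to $A_n$ and
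\[L_n=-\log\mu(A_n-x_{n-1}).\]

\emph{Step 3: the bound on $L_n$.} Condition on the trial paths of stages $1,\dots,n-1$ and on $I_1,\dots,I_{n-1}$. This determines $x_1,\dots,x_{n-1}$. All that it reveals about the site variables is that, for each $m<n$, the site $x_m$ is in $A_m$ and finitely many other sites are not. So different sites remain independent. For $z\notin\{x_1,\dots,x_{n-1}\}$, the event on which we have conditioned at $z$ contains $\{z\in A_n\}$, because the sets $A_m$ are disjoint. Such a site therefore still lies in $A_n$ with probability at least $1/(3V_n)$.

For $i\ge0$ let $b=M^ij_n$ and
\[Y=\sum_z\min\{1,e^b\mu(z)\}\,\ind_{\{x_{n-1}+z\in A_n\}}.\]
If $L_n>b$, then $Y<1$. Conditionally, $Y$ is a sum of independent variables with values in $[0,1]$. Since $V(b)\ge4^iV_n\ge2n$, its conditional mean is at least
\[\frac{V(b)-n}{3V_n}\ge\frac{4^i}6.\]
Using $e^{-y}\le1-y/2$ on $[0,1]$, we get
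\[\bP(L_n>M^ij_n)\le e\,\bE[e^{-Y}]\le\exp(1-4^i/12).\]
Summing over $i$ shows that $\bE[L_n]\le Cj_n$ for an absolute constant $C$.

\emph{Step 4: the bound on the cost.} Under $P_x$ the length of the path is Poisson with mean $1$. By Jensen's inequality,
\[Q\big[|\gamma^n|\,\big|\,x_{n-1}\big]\log j_n\le\log\Big(e^{L_n}E_0\big[j_n^{|\gamma|}\big]\Big)\le L_n+j_n.\]
Thus $\bE|\gamma^n|\le(C+1)j_n/\log j_n$.

Now condition on all the trial paths and on $A_1,\dots,A_n$, which together determine $\gamma^n$. If $z\in A_m$ for some $m\le n$, then $\xi_{j_n}(z)\ge\xi_{j_m}(z)>0$, so $\xi^-_{j_n}(z)=0$. At any other site we use $\xi_{j_n}^-(z)\le r_0(z)$. By~\eqref{marks}, the variables at such a site have been conditioned on an event of probability at least $1/2$. With $\Lambda=\bE[\log(2+r_0(0))]$, we conclude that
\[\bE[c_{j_n}(\gamma^n)]\le(1+\log j_n+2\Lambda)\,\bE|\gamma^n|\le(2+2\Lambda)(C+1)j_n.\]
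By~\eqref{condense}, the series in~\eqref{cheap} has finite expectation, and so it converges almost surely.
\end{proof}

Under (A2) the death rates are arbitrary, and we must steer around the large ones. Percolation was used for the same purpose in~\cite{GM90}. We rely on two standard results for bond percolation on $\Z^d$ with $d\ge2$.
\begin{itemize}
\item A process with a given finite range of dependence stochastically dominates supercritical Bernoulli percolation, provided that each edge is open with probability close enough to $1$~\cite{LSS97}.
\item For supercritical Bernoulli percolation there is a constant $\rho$ with the following property~\cite{AP96}. Almost surely, for each vertex $o$ of the infinite cluster, all but finitely many vertices $y$ of that cluster are joined to $o$ by an open path of length at most $\rho|y-o|$.
\end{itemize}
The infinite cluster has positive density by the ergodic theorem. So for a process as in the first statement, there are almost surely a vertex $o$ and a number $c>0$ such that
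\begin{equation}\label{balls}
\#\{y:\ y\text{ is joined to }o\text{ by an open path of length at most }R\}\ge cR^d\quad\text{for all }R\ge1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{find} under (A2)]
Call $y\in\Z^d$ \emph{safe} if $r_0\le D$ at $2y$ and at all nearest neighbours of $2y$. Call an edge open if both of its endpoints are safe. We fix $D$ so large that~\eqref{balls} holds almost surely. Let $\cG$ be the $\sigma$-algebra generated by the environment at sites with at most one odd coordinate. The open edges are $\cG$-measurable, and we choose $o$ and $c$ to be so too. Below, $C$ denotes finite $\cG$-measurable numbers that do not depend on $n$.

Let $e_1,e_2$ be the first two unit vectors. The environment at the sites $2y+e_1+e_2$ is independent of $\cG$. Choose $y_n$ as close as possible to $o$, in the graph of open edges, subject to
\[x_n=2y_n+e_1+e_2\quad\text{satisfying}\quad\xi_{j_n}(x_n)\ge\lambda_n,\]
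and let $R_n$ be its distance from $o$. By~\eqref{quant} and~\eqref{balls},
\[\bP(R_n>R\mid\cG)\le\exp\big(-cR^d/(2V_n)\big),\qquad R\ge1.\]
Lemma~\ref{finiterange} then gives $\bE[R_n^2\mid\cG]\le C(j_n/\log j_n)^2$.

There is a nearest neighbour path $\gamma^n$ from $x_{n-1}$ to $x_n$, passing through $2y_{n-1}$, $2o$ and $2y_n$, of length $K_n\le2R_{n-1}+2R_n+4$, with $r_0\le D$ at all of its interior sites. Also $\xi^-_{j_n}(x_{n-1})=0$. Every site is accessible, so taking $\Gamma_n(x_{n-1})=\{\gamma^n\}$ gives a route, which is deterministic once $\omega$ is fixed. If $p_*$ is the smallest mass that $p$ gives to a neighbour of the origin, then
\[L_n\le1+K_n\log(K_n/p_*),\qquad c_{j_n}(\gamma^n)\le K_n\log\big(ej_n(2+D)\big).\]
Since $K_n\log K_n\le K_n\log j_n+K_n^2/j_n$, we obtain $\bE[L_n+c_{j_n}(\gamma^n)\mid\cG]\le Cj_n$. By~\eqref{condense} the route is almost surely cheap.
\end{proof}

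It remains to prove the two lemmas. The first adapts the usual argument for the growth of sumsets in an ordered group.

\begin{proof}[Proof of Lemma~\ref{double}]
For a finite measure $\nu$ on $\Z^d$ let $\Phi_b(\nu)=\sum_z\min\{1,e^b\nu(z)\}$, so that $V(b)=\Phi_b(\mu)$. As a function of $\nu$ this is increasing, concave, subadditive and translation invariant. It is additive over measures with disjoint supports. We write $\mu_F$ for the restriction of $\mu$ to $F$, and call $\Phi_j(\mu_F)$ the \emph{weight} of $F$.

Since $\mu(\Z^d\setminus\{0\})\ge e^{-1}$, the set $\Z^d\setminus\{0\}$ has weight at least $1$, and hence at least $V(j)/2$. Let $\prec$ be the lexicographic order or its reverse, chosen so that $\{z\succ0\}$ has weight at least $V(j)/4$. Take a finite subset of $\{z\succ0\}$ of weight at least $V(j)/6$, and let $y$ be a weighted median of that subset. Then both
\[F=\{z:0\prec z\preceq y\}\qquad\text{and}\qquad G=\{z:z\succeq y\}\]
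have weight at least $V(j)/12$. In particular $\mu(G)\ge e^{-j}/12\ge e^{-4j}$.

Let $S_0=0,S_1,\dots$ be a random walk with increments of law $\mu(\,\cdot\mid G)$. The sets $S_i+F$ are pairwise disjoint, and
\[\mu^{*(i+1)}\ge e^{-4ij}\,E[\mu_F(\cdot-S_i)].\]
Put $\nu=\sum_{i=1}^{60}\mu^{*i}$. By monotonicity and concavity,
\begin{equation}\label{fivefold}
\Phi_{240j}(\nu)\ge E\Big[\Phi_j\Big(\sum_{i=0}^{59}\mu_F(\cdot-S_i)\Big)\Big]=60\,\Phi_j(\mu_F)\ge5V(j).
\end{equation}

To compare $\nu$ with $\mu$, recall that $\mu^{*i}=\sum_ke^{-i}\frac{i^k}{k!}p^{*k}$. For $1\le i\le60$, the terms with $k\le350j$ sum to at most $60^{350j}\mu$. By the exponential Markov inequality, the other terms have total mass at most $e^{60(e-1)-350j}$. Therefore $\nu\le e^{1440j}\mu+\nu'$, where $\nu'$ has mass at most $e^{109-350j}\le e^{-240j}$. Subadditivity gives $\Phi_{240j}(\nu)\le V(1680j)+1$. Together with~\eqref{fivefold} and $V(j)\ge1$, this proves the lemma.
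\end{proof}

\begin{proof}[Proof of Lemma~\ref{finiterange}]
We may assume that $j$ is large. Let $k=\lceil2j/\log j\rceil$. The walk makes $k$ or more jumps in $[0,1]$ with probability at most $1/k!\le e^{-j}$, and with fewer jumps it can reach only $O(k^d)$ sites. So $V(j)\le O(k^d)+1$.

For the lower bound, choose linearly independent $a_1,\dots,a_d$ in the support of $p$. The sites $\sum_ik_ia_i$ with $0\le k_i\le j/(2d\log j)$ are distinct. Each of them has $\mu$-mass at least $e^{-1}(\min_ip(a_i))^K/K!$, where $K=\sum_ik_i\le j/(2\log j)$. This exceeds $e^{-j}$ for large $j$.
\end{proof}

\section{Completing the proof and applying the test}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By~\eqref{quant}, the variable $\sum_z\min\{1,e^j\mu(z)\}\ind_{\{\xi_j(z)>v_j\}}$ has mean at most $1/2$. If it is smaller than $1$, then none of its terms is truncated, and so $j\in\cJ$. Hence $\bP(j\in\cJ)\ge1/2$ for every $j$.

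Let $s_n=\sum_{j\le n}1/v_j$ and $W_n=\sum_{j\le n,\,j\in\cJ}1/v_j$. Then $W_n\le s_n$ and $\bE[W_n]\ge s_n/2$, which forces $\bP(W_n\ge s_n/4)\ge1/3$. So with probability at least $1/3$ we have $W_n\ge s_n/4$ infinitely often, and then $\sum_{j\in\cJ}1/v_j=\infty$. Writing $\mathcal N_x=\{\omega:\Pw_x(\zeta<\infty)=0\}$, Proposition~\ref{upper} gives $\bP(\mathcal N_0)\ge1/3$.

Fix $a$ with $p(a)>0$. The first event may be a jump to $a$, so $\mathcal N_0\subset\mathcal N_a$. These two events have the same probability, and thus $\mathcal N_0$ is invariant, up to a null set, under translation by $a$. This translation is ergodic, so $\bP(\mathcal N_0)=1$.

(ii) The first assertion follows from Propositions~\ref{routeprop} and~\ref{find}. Suppose now that there are no deaths, and let $h(x)=\Pw_x(\zeta=\infty)$. Decomposing at the first event,
\begin{equation}\label{harm}
\Delta h(0)=\sum_{k\ge2}r_k(0)\big(h(0)-h(0)^k\big)\ge0.
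\end{equation}
By stationarity $\bE[\Delta h(0)]=0$, so both sides of~\eqref{harm} vanish almost surely. Consequently
\[\sum_zp(z)\,\bE\big[(h(z)-h(0))^2\big]=-2\,\bE[h(0)\Delta h(0)]=0.\]
So $h(a)=h(0)$, and by ergodicity $h(0)$ is almost surely constant. This constant is less than $1$ by the first assertion. As $v_j\to\infty$, with positive probability $r_k(0)>0$ for some $k\ge2$. Since the sum in~\eqref{harm} vanishes, the constant must be $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
Condition (A1) holds in (a), (b) and (c), and (A2) holds in (d).

In (a) and (b) we have $\xi/2\le\xi_j\le\xi$. Let $n(v)=\#\{j\ge1:2V(j)\pi(v)\le1\}$. For $v\ge1$,
\[n(v)\le\#\{j:v_j\le v\}\le n(2v),\qquad\text{and}\qquad\sum_j\frac1{v_j}=\int_1^\infty\#\{j:v_j\le v\}\,\frac{dv}{v^2}.\]
So the system explodes if and only if $\int_1^\infty n(v)v^{-2}dv<\infty$. In (a), Lemma~\ref{finiterange} gives $1+n(v)\asymp1+\pi(v)^{-1/d}\log(1/\pi(v))$. In (b), the bound $\mu\ge e^{-1}p$ gives $\lfloor(ce^{j-1})^{1/s}\rfloor\le V(j)\le e^j$, and so $1+n(v)\asymp1+\log(1/\pi(v))$.

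In (c) we have $\xi_j\asymp\xi\sum_kq_k\min\{k-1,e^j\}\asymp j^\beta\xi$. Therefore $v_j\asymp j^\beta(j/\log j)^{d/\alpha}$, and the series converges exactly when $\beta+d/\alpha>1$.

In (d) we have $\xi_j=(1-e^{-j})\xi-\exp(\xi^b-j)$. If $\alpha\ge d$, then $\xi_j\le\xi$ gives $v_j\le(2V(j))^{1/\alpha}=O(j)$. If $b\ge1$, then $\xi_j\le\sup_x(x-e^{x-j})\le j$, so $v_j\le j$. In both cases the series diverges. If $\alpha<d$ and $b<1$, choose $\theta$ with $1<\theta<\min\{1/b,d/\alpha\}$. For large $j$, the event $\{j^\theta\le\xi(0)\le2j^\theta\}$ has probability greater than $1/(2V(j))$, and on it $\xi_j(0)>j^\theta/3$. Thus $v_j\ge j^\theta/3$, and the series converges.
\end{proof}

\end{document}
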